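# A short proof of the Bakhtin–Cator–Khanin theorem on the Burgers equation with Poisson forcing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bakhtin, Cator and Khanin proved that the inviscid Burgers equation on the line, forced by a homogeneous Poisson field, has a unique stationary solution for each mean velocity. They also described its basin of attraction and proved that the associated one-sided minimizers coalesce. We give a short, self-contained proof of these results. It uses no lattice animals, exponential concentration inequalities, convergence rates in the shape theorem or uniform straightness estimates.

## 1. Introduction

### The theorem

Let $\omega$ be a unit-intensity Poisson process in the plane of points $(x,t)$, and let $o=(0,0)$. A *path* is an absolutely continuous function of time, identified with its graph. The action of $\gamma:[s,t]\to\mathbb R$ is
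$$A(\gamma)=S(\gamma)-N(\gamma),\qquad S(\gamma)=\tfrac12\int_s^t\dot\gamma^2,$$
where $N(\gamma)$ counts the points of $\omega$ on $\gamma$ with times in $[s,t)$. Let $A(p,q)$ be the infimum of the action over paths from $p$ to a later point $q$. A path attaining it is a *geodesic*. A *backward minimizer of slope $v$* is a path on $(-\infty,t]$ whose finite pieces are geodesics and which satisfies $\gamma(s)/s\to v$ as $s\to-\infty$.

The Burgers velocity is the space derivative of a potential, which evolves by
$$\Phi^{s,t}_\omega W(x)=\inf_y\big\{W(y)+A((y,s),(x,t))\big\}.$$
Let $\mathbb H(v,v)$ be the set of locally Lipschitz $W$ with $W(x)/x\to v$ as $x\to\pm\infty$. Write $\theta^t\omega=\omega-(0,t)$. A random potential $V_\omega$ is *skew-invariant* if, almost surely, $\Phi^{0,t}_\omega V_\omega-V_{\theta^t\omega}$ is constant in $x$ for every $t>0$.

The basin $\mathcal B_v$ consists of the locally Lipschitz $W$ satisfying:

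- for $v=0$: $\ \liminf_{x\to+\infty}W(x)/x\ge0$ and $\limsup_{x\to-\infty}W(x)/x\le0$;
- for $v>0$: $\ \lim_{x\to-\infty}W(x)/x=v$ and $\liminf_{x\to+\infty}W(x)/x>-v$;
- for $v<0$: $\ \lim_{x\to+\infty}W(x)/x=v$ and $\limsup_{x\to-\infty}W(x)/x<-v$.

The following combines the three main theorems of [BCK, Section 3].

**Theorem A.** *Fix $v\in\mathbb R$. There are a translation-invariant event $\Omega_v$ of probability one and a random function $U=U_\omega(x,t)$, with $u=\partial_xU$, such that the following hold.*

**(a) Existence.** *On $\Omega_v$ we have $U_{\omega-z}(p)=U_\omega(p+z)-U_\omega(z)$ for all $p,z$, and $\Phi^{s,t}U(\cdot,s)=U(\cdot,t)\in\mathbb H(v,v)$ for all $s<t$. In particular, $U(\cdot,0)$ is skew-invariant. It depends only on the points of $\omega$ with negative times. The process $u(\cdot,0)$ is stationary, mixing, and piecewise linear with downward jumps between the pieces.*

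**(b) Uniqueness.** *Every skew-invariant potential with values in $\mathbb H(v,v)$ almost surely equals $U(\cdot,0)$ up to an additive constant.*

**(c) Attraction.** *On $\Omega_v$, for every $W\in\mathcal B_v$ and compact $Q\subset\mathbb R^2$ there is $s_0$ such that*
$$\partial_x\Phi^{s,t}W(x)=u(x,t)\qquad\text{for all }s<s_0,\ (x,t)\in Q.$$

**(d) Minimizers.** *On $\Omega_v$, each Poisson point is the endpoint of exactly one backward minimizer of slope $v$. Any two backward minimizers of slope $v$ agree before some time.*

We take right derivatives at jumps. The null set depends on $v$, as does the construction in [BCK], but not on $W$ or $Q$.

We derive Theorem A from one geometric statement, which is implicit in [BCK, Section 8].

**Theorem B (bottleneck).** *Fix $v$. Almost surely, for every compact $Q\subset\mathbb R^2$ there are $\varepsilon>0$ and a point $c\in\omega$, earlier than all of $Q$, with the following property. If $s\le-1/\varepsilon$ and $|y/s-v|\le\varepsilon$, then every geodesic from $(y,s)$ to a point of $Q$ passes through $c$.*

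### Previous work

The only proof of Theorem A known to me is that of [BCK]. It follows the programme of Newman, Licea and Howard [N, LN, HN]: concentration, then straightness, then coalescence. Concentration and straightness also underlie the results for kick forcing in [B, BL]. For other forced Burgers equations, see [DGR] and the recent preprint [Li].

In lattice percolation, concentration can be avoided by constructing stationary cocycles on an enlarged probability space [DH, GRS]. That route needs a shape theorem for the cocycles, the Licea–Newman argument, and a further step to return to the original space (see also [JRS]). Seppäläinen [S] avoids the Licea–Newman argument by using the explicit stationary solutions of a solvable model.

### What is new

The contribution is the proof. It stays on the original probability space and uses no result of [BCK].

| Step | In [BCK] | Here |
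|---|---|---|
| Linear bounds | Greedy lattice animals | A geometric series |
| Fluctuations | Kesten's martingale inequality, two truncations, a rate for the mean action | A variance bound and one shift of $\omega$ |
| Existence of minimizers | Uniform $\delta$-straightness | Barriers and Chebyshev's inequality |
| Their uniqueness | Counting bifurcations | Fatou's lemma |
| Coalescence | Deletion around three paths, a multiparameter ergodic theorem, a bound on long edges | Insertion in one square, and mass transport |
| Local structure of $u$ | Analysis of domains of influence | Theorem B |
| Integrability of $U$ | Concentration and straightness tails | Fatou's lemma |
| Attraction | Concentration and large deviations | The qualitative shape theorem |

The tail estimates of [BCK] are not needed for Theorem A, and we do not recover them.

Several ingredients have precedents. First-moment counts of chains appear in [BT], and linear variance bounds go back to [K]. The shift in Lemma 3 is the device of Dembin, Elboim, Hadas and Peled [DEHP]. Summing angular errors over scales is Newman's idea [N]. Proving coalescence by a local modification that creates an impossible tree is due to [LN]. For mass transport, see [BLPS]. The averaging of increments in Section 5.2 is as in [GM].

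### Standard tools

We use the ergodic theorems of Birkhoff and Kingman. We also use that the law of $\omega$ is invariant under area-preserving homeomorphisms and mixing under translations. The only other inputs are the following [LP, Theorems 4.4 and 18.7].

*Mecke's formula.* For measurable $f\ge0$, summing over $n$-tuples $z$ of distinct points of $\omega$,
$$\mathbb E\sum_z f(z,\omega)=\int_{(\mathbb R^2)^n}\mathbb E f(z,\omega\cup z)\,dz.$$
Taking $f$ to be the indicator of a null event gives the *insertion property*: any almost sure property of $\omega$ holds for $\omega\cup z$, for almost every pair $(\omega,z)$.

*The Poincaré inequality.* For $F\in L^2$,
$$\operatorname{Var}F\le\int_{\mathbb R^2}\mathbb E\big(F(\omega\cup\{z\})-F(\omega)\big)^2dz=\mathbb E\sum_{z\in\omega}\big(F(\omega)-F(\omega\setminus\{z\})\big)^2.$$

## 2. Finite geodesics

**In Sections 2–4 we reverse time.** Infinite paths then run forward, and $N$ counts the points with times in $(s,t]$.

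Action is additive under concatenation. Hence pieces of geodesics are geodesics. Replacing a piece of a geodesic by another geodesic with the same endpoints gives a geodesic; we call this *splicing*. Also,
$$A(p,p'')\le A(p,p')+A(p',p''),\qquad A((x,s),(y,t))\le\frac{(y-x)^2}{2(t-s)}.\tag{1}$$

For Lipschitz $h$, the configuration $\omega^h=\{(x+h(t),t):(x,t)\in\omega\}$ has the same law as $\omega$, and
$$A_{\omega^h}(\gamma+h)=A_\omega(\gamma)+\int\dot\gamma\dot h+\tfrac12\int\dot h^2.\tag{2}$$
For a *shear* $h(t)=wt$, the added terms depend only on the endpoints. So shears map geodesics to geodesics, and it suffices to prove Theorems B and A(d) for $v=0$.

**Lemma 1.** *There is a random variable $Z\ge1$ with $\mathbb EZ<2$ such that every path from $o$ of duration $t$ satisfies*
$$N(\gamma)\le\tfrac12S(\gamma)+9t+\log Z.\tag{3}$$

*Proof.* Put $(x_0,t_0)=o$ and
$$Z=\sum_{n\ge0}\ \sum\ \prod_{i=1}^n\exp\Big(1-\frac{(x_i-x_{i-1})^2}{4(t_i-t_{i-1})}-9(t_i-t_{i-1})\Big),$$
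where the inner sum runs over chains of Poisson points with $0<t_1<\dots<t_n$. By Mecke's formula, $\mathbb EZ=\sum_{n\ge0}\kappa^n$, where
$$\kappa=\int_0^\infty\!\!\int_{\mathbb R}e^{1-x^2/(4t)-9t}\,dx\,dt=\frac{e\pi}{27}<\frac12.$$
Straight segments minimize $S$. So the chain of points visited by $\gamma$ contributes at least $e^{N(\gamma)-S(\gamma)/2-9t}$ to $Z$. ∎

A path starting in a compact set $Q$ can be prefixed by a segment from a fixed earlier integer point. Applying (3) at that point shows that, almost surely, for each compact $Q$ there is $C_Q(\omega)<\infty$ with
$$A(\gamma)\ge\tfrac12S(\gamma)-9t-C_Q\quad\text{for all paths of duration $t$ starting in }Q.\tag{4}$$

**Existence.** By (4), paths from $p$ to $q$ of bounded action stay in a bounded set, which contains finitely many Poisson points. Straightening a path between the Poisson points it visits lowers its action, unless it is already straight there. Thus geodesics exist for all endpoints, and each is the polygon through the Poisson points it visits.

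**Uniqueness.** For fixed endpoints the geodesic is almost surely unique. Indeed, two geodesics would give two different chains whose kinetic actions differ by an integer. That difference is a nonconstant quadratic in the space coordinate of a point belonging to only one chain. By Mecke's formula, there is almost surely no such pair.

**Ordering.** Let $\pi_{w,t}$ be the geodesic from $o$ to $(wt,t)$. Almost surely it is unique for all rational $w,t$. For such $w,t$, every geodesic $\gamma$ from $o$ with $\gamma(t)\le wt$ satisfies $\gamma\le\pi_{w,t}$ on $[0,t]$. Otherwise we could splice an excursion of $\gamma$ into $\pi_{w,t}$, contradicting uniqueness. The same holds with the inequalities reversed.

Finally, $A(\pi_{0,t})\le0$ by (1), so $S(\pi_{0,t})\le N(\pi_{0,t})$. Then (3) gives
$$|A(o,(0,t))|\le N(\pi_{0,t})\le18t+2\log Z.\tag{5}$$

**Lemma 2 (shape theorem).** *The limit $\alpha=\lim_n\mathbb EA(o,(0,n))/n$ is finite and negative. Almost surely, whenever $(p_n)$ is bounded and $q_n=(y_n,T_n)$ satisfies $T_n\to\infty$ and $y_n/T_n\to w\in\mathbb R$,*
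$$A(p_n,q_n)/T_n\to\alpha+w^2/2.$$

*Proof.* By (1), (5) and Kingman's theorem, $A(o,(0,k))/k$ converges almost surely and in mean to a finite constant $\alpha\le\mathbb EA(o,(0,1))$. We have $A(o,(0,1))\le0$, with strict inequality if a Poisson point lies near $(0,\frac12)$. Hence $\alpha<0$. By translation and shear, almost surely,
$$A((0,m),(rk,m+k))/k\to\alpha+r^2/2\qquad(m\in\mathbb Z,\ r\in\mathbb Q).$$

Fix $\delta\in(0,1)$, a rational $r$ with $|r-w|\le\delta$, and an integer $m\ge1+\sup|p_n|$. Apply (1) along the points $p_n$, $(0,m)$, $(rk,m+k)$, $q_n$, with $k=\lfloor(1-\delta)T_n\rfloor$. This gives
$$\limsup A(p_n,q_n)/T_n\le(1-\delta)(\alpha+r^2/2)+\delta(1+|r|)^2/2.$$
Next apply it along $(0,-m)$, $p_n$, $q_n$, $(rk,k-m)$, with $k=\lfloor(1+\delta)T_n\rfloor$. This gives
$$\liminf A(p_n,q_n)/T_n\ge(1+\delta)(\alpha+r^2/2)-\delta(1+|r|)^2/2.$$
Let $\delta\to0$. ∎

The next lemma is our only fluctuation estimate.

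**Lemma 3.** *For $t\ge1$ and $0<s<t$, the law of $\pi_{w,t}(s)-ws$ does not depend on $w$. Its second moment is at most $Ct^{3/2}$, for an absolute constant $C$.*

*Proof.* The first claim is shear invariance. Let $\pi=\pi_{0,t}$ and $F=A(o,(0,t))$, which is in $L^2$ by (5). Deleting a Poisson point changes $F$ by at most $1$, and does not change it unless the point lies on $\pi$. The Poincaré inequality and (5) give
$$\operatorname{Var}F\le\mathbb EN(\pi)\le20t.$$

Let $h$ be the tent function with $h(0)=h(t)=0$ and peak $h(s)=a>0$. Put $\sigma=s(t-s)/t\le t$. Using $\pi\pm h$ as a competitor in $\omega^{\pm h}$, we get from (2)
$$F(\omega^{\pm h})\le F(\omega)+\frac{\pm a\pi(s)+a^2/2}{\sigma}.$$
Choosing the sign opposite to that of $\pi(s)$ yields
$$|\pi(s)|\le\frac a2+\frac ta\sum_\pm|F(\omega)-F(\omega^{\pm h})|.$$
Since $F(\omega^{\pm h})$ has the law of $F(\omega)$, each difference has $L^2$ norm at most $2\sqrt{20t}$. Take $a=t^{3/4}$. ∎

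## 3. Rays

A *ray* is a path on some $[t_0,\infty)$ whose finite pieces are geodesics and which satisfies $\gamma(t)/t\to0$. Write $q_n\uparrow\infty$ if $q_n=(y_n,T_n)$ with $T_n\to\infty$ and $y_n/T_n\to0$. Paths $\gamma_n$ *stabilize* to $\gamma$ if, on each bounded time interval, $\gamma_n=\gamma$ for all large $n$.

Call $p$ *regular* if there is a ray $\gamma_p$ from $p$, containing infinitely many Poisson points, such that any geodesics from $p$ to any $q_n\uparrow\infty$ stabilize to $\gamma_p$. In that case $\gamma_p$ is the only ray from $p$, since we may take the $q_n$ on any given ray.

**Proposition 4.** *Almost surely, every point of $\mathbb Z^2\cup\omega$ is regular.*

*Proof.* It suffices to show that $o$ is almost surely regular. Translation invariance then covers $\mathbb Z^2$. Mecke's formula covers $\omega$, because adding $p$ does not change the action of paths starting at $p$.

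*Step 1: barriers.* Let $\tau_k=k^{12}$. For rational $r>0$ put $b_k=(r+1/k)\tau_k$. At time $\tau_k$, the segment from $o$ to $(b_{k+1},\tau_{k+1})$ lies to the left of $b_k$ by $\tau_k/(k(k+1))$. By Lemma 3 and Chebyshev's inequality, the geodesic with these endpoints is to the right of $b_k$ at time $\tau_k$ with probability at most
$$C\tau_{k+1}^{3/2}\,k^2(k+1)^2/\tau_k^2=O(k^{-2}).$$
Apply Borel–Cantelli, ordering and reflection symmetry. Almost surely, for each rational $r>0$ there is $k_0(r)$ such that all geodesics $\gamma$ from $o$ satisfy
$$|\gamma(\tau_{k+1})|\le b_{k+1}\ \Longrightarrow\ |\gamma(\tau_k)|\le b_k\qquad(k\ge k_0(r)).\tag{6}$$

To handle other times, note that by (1) and (3) a geodesic $\gamma$ from $o$ to $(y,t)$ has $S(\gamma)\le y^2/t+18t+2\log Z$. By Cauchy–Schwarz there is $M(\omega)<\infty$ such that, if $t\ge1$ and $|y|\le2t$,
$$|\gamma(s)-\gamma(s')|\le M\sqrt{t\,|s-s'|}\qquad(0\le s,s'\le t).\tag{7}$$

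*Step 2: subsequential limits.* Let $\gamma_n$ be geodesics from $o$ to $q_n=(y_n,T_n)\uparrow\infty$. Let $m(n)$ be the largest $m$ with $\tau_m\le T_n$. Since $\tau_{m(n)}/T_n\to1$, (7) gives $\gamma_n(\tau_{m(n)})/\tau_{m(n)}\to0$. Iterating (6) downwards shows that, for each rational $r>0$ and all large $n$,
$$|\gamma_n(\tau_k)|\le(r+1/k)\tau_k\qquad(k_0(r)\le k\le m(n)).\tag{8}$$

Take $r=1$ and fix $k\ge k_0(1)$. By (7) and (8), the pieces $\gamma_n|_{[0,\tau_k]}$ lie in one bounded set for all large $n$. The set of Poisson points they visit therefore takes finitely many values. Along a diagonal subsequence it is, for every such $k$, eventually equal to a fixed set $P_k$. These sets increase with $k$. Since $N=S-A$, Lemma 2 gives
$$|P_k|\ge\inf_{|y|\le2\tau_k}\Big[\frac{y^2}{2\tau_k}-A(o,(y,\tau_k))\Big]=(|\alpha|+o(1))\tau_k\to\infty.$$

Hence the subsequence stabilizes to the infinite polygon $\gamma$ from $o$ through $\bigcup_kP_k$, and finite pieces of $\gamma$ are geodesics. As $r$ is arbitrary in (8), $\gamma(\tau_k)/\tau_k\to0$. Then (7) and $\tau_{k+1}/\tau_k\to1$ give $\gamma(t)/t\to0$. So $\gamma$ is a ray.

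*Step 3: uniqueness.* Fix rationals $r,s>0$. By ordering, any ray from $o$ lies between $\pi_{-r,n}$ and $\pi_{r,n}$ on $[0,n]$ for all large $n$. So any two rays from $o$ satisfy
$$|\gamma(s)-\gamma'(s)|\le X_r:=\liminf_n\big[\pi_{r,n}(s)-\pi_{-r,n}(s)\big].$$
The bracket is nonnegative, and by Lemma 3 its mean is $2rs$. Fatou's lemma gives $\mathbb EX_r\le2rs$, so $\inf_rX_r=0$ almost surely. Thus there is only one ray from $o$.

By Step 2, every subsequence of $(\gamma_n)$ has a further subsequence that stabilizes to this ray. Therefore the whole sequence does. ∎

**Lemma 5.** *If $p$ is regular and a ray $\eta$ meets $\gamma_p$ at time $s$, then $\eta=\gamma_p$ on $[s,\infty)$.*

*Proof.* For large $n$, a geodesic from $p$ to $(\eta(n),n)$ follows $\gamma_p$ up to time $s$. By splicing, $\gamma_p$ up to time $s$ followed by $\eta|_{[s,n]}$ is a geodesic. Letting $n\to\infty$ gives a ray from $p$, which must be $\gamma_p$. ∎

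## 4. Coalescence

Two rays *coalesce* if they eventually agree. Call $p,q\in\omega$ equivalent if $\gamma_p$ and $\gamma_q$ coalesce, and call the classes *trees*. The tree of $p$ contains all the Poisson points on $\gamma_p$, so every tree is infinite.

**Lemma 6.** *Almost surely, no tree has an earliest point.*

*Proof.* Poisson points have distinct times. Let each send unit mass to the earliest point of its tree, if there is one. For $i,j\in\mathbb Z^2$, let $\mu(i,j)$ be the expected mass sent from $i+[0,1)^2$ to $j+[0,1)^2$. By translation invariance,
$$\sum_i\mu(i,0)=\sum_i\mu(0,-i)\le1.$$
So almost surely every square receives finite mass. An earliest point would receive infinite mass. ∎

**Proposition 7.** *Almost surely, the rays $\rho_j=\gamma_{(j,0)}$, $j\in\mathbb Z$, coalesce pairwise.*

*Proof.* By Lemma 5, either $\rho_j$ and $\rho_{j+1}$ coalesce without crossing, or $\rho_j<\rho_{j+1}$ at all times. Suppose the second alternative has positive probability. By ergodicity, it almost surely occurs for some $j\ge0$ and for some $j<0$. Choosing integers $\ell$, $L$ and $K$ large, in that order, we obtain an event $E$ of positive probability on which:

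- $\rho_{-\ell}<\rho_0<\rho_\ell$ on $[0,\infty)$;
- $|\rho_{\pm\ell}|\le L$ on $[0,3]$;
- the box $B=[-L,L]\times[0,3]$ contains at most $K$ Poisson points.

On $E$, Lemma 5 implies:

$(*)$ A ray that coalesces with $\rho_0$ lies strictly between $\rho_{-\ell}$ and $\rho_\ell$ at all nonnegative times in its domain.

We now add points beside $B$ that divert every geodesic crossing it. Let $n=(2L+1)^2+K+1$. Let $G$ be the nonempty open set of $n$-tuples of points $(x_i,t_i)\in(L,L+1)\times(1,2)$ with $|x_{i+1}-x_i|<t_{i+1}-t_i$. By the insertion property, we can choose $\omega\in E$ and $z\in G$ so that both $\omega$ and $\omega'=\omega\cup z$ have all the almost sure properties proved so far. We keep the notation $\rho_j$ for the rays of $\omega$.

Any point on the bottom of $B$ can be joined to any point on its top by the polygon through $z$. Its $\omega'$-action is at most $(2L+1)^2+\frac12-n<-K$. A path inside $B$ has action at least $-K$. Therefore:

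$(**)$ No $\omega'$-geodesic stays in $B$ throughout the time interval $[0,3]$.

The path $\rho_0|_{[3,\infty)}$ is still a ray in $\omega'$. Let $\mathcal T$ be the $\omega'$-tree containing its Poisson points. Take $p\in\mathcal T$, and let $\eta$ be its $\omega'$-ray, which coalesces with $\rho_0$.

Suppose $\eta$ contains an added point. Its part from the last such point onwards is an $\omega$-ray, because removing $z$ leaves its action unchanged and cannot lower the action of a competitor. This part starts to the right of $\rho_\ell$, contradicting $(*)$.

So $\eta$ contains no added point, and for the same reason it is an $\omega$-ray. By $(*)$ and $(**)$, it starts at a positive time, between $\rho_{-\ell}$ and $\rho_\ell$. That region contains finitely many points of $\omega'$ before any given time. Hence $\mathcal T$ has an earliest point, contradicting Lemma 6. ∎

**Proof of Theorem B.** We are in reversed time with $v=0$. It suffices to treat $Q=[-R,R]^2$ for integers $R$. Put $p_j=(j,-R-1)$.

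The law of $\gamma_{p_j}-j$ does not depend on $j$. So the probability that $Q$ lies strictly between $\gamma_{p_{-j}}$ and $\gamma_{p_j}$ tends to one as $j\to\infty$, and almost surely this holds for some $j$. By Proposition 7, translated in time, these two rays share a Poisson point $c$ later than $Q$.

By regularity there is $\varepsilon>0$ such that, for every $q=(y,t)$ with $t\ge1/\varepsilon$ and $|y|\le\varepsilon t$, all geodesics from $p_{\pm j}$ to $q$ follow $\gamma_{p_{\pm j}}$ as far as $c$. Otherwise, counterexamples for $\varepsilon=1/n$ would give a sequence $q_n\uparrow\infty$ without stabilization.

A geodesic $\eta$ from a point of $Q$ to such a $q$ must meet one of the two rays no later than the time of $c$. By splicing, that ray up to the meeting point, followed by $\eta$, is a geodesic from $p_j$ or $p_{-j}$ to $q$. Hence $\eta$ passes through $c$. ∎

**Proof of Theorem A(d).** Existence and uniqueness follow from Proposition 4. Rays from any two points $p,p'$ pass through the point $c$ that Theorem B gives for $Q=\{p,p'\}$. Both then follow $\gamma_c$. ∎

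## 5. The Burgers equation

We return to the original direction of time and to general $v$. Write $q(w,T)=(-wT,-T)$. Now (4) holds for paths ending in $Q$. Lemma 2 says that $A(q(w_n,T_n),p_n)/T_n\to\alpha+w^2/2$ when $w_n\to w$, $T_n\to\infty$ and $(p_n)$ is bounded.

### 5.1. Construction of the solution

With $c$ and $\varepsilon$ from Theorem B,
$$A(q(w,T),p)=A(q(w,T),c)+A(c,p)\qquad(p\in Q,\ |w-v|\le\varepsilon,\ T\ge1/\varepsilon).\tag{9}$$
Hence the limit
$$U(p)=\lim_{w\to v,\ T\to\infty}\big[A(q(w,T),p)-A(q(w,T),o)\big]\tag{10}$$
exists for all $p$, and $U-A(c,\cdot)$ is constant on $Q$.

*Covariance and mixing.* Translations preserve asymptotic slopes, so (10) gives $U_{\omega-z}(p)=U_\omega(p+z)-U_\omega(z)$. Taking $w=v$ and integer $T$ shows that $U$ is measurable, and that $U(\cdot,0)$ depends only on the points with negative times. The process $u_\omega(x,0)=u_{\omega-(x,0)}(o)$ is a factor of the horizontal translations of $\omega$. It is therefore stationary and mixing.

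*Local structure.* Take $Q=[-R,R]\times\{t\}$. By (1) and (4), geodesics from $c$ to $Q$ stay in a bounded set. Decompose them at their last Poisson point $(y,s)$ with $s<t$, which may be $c$. This expresses $U(x,t)$, for $|x|\le R$, as a minimum of finitely many quadratics
$$\text{const}+\frac{(x-y)^2}{2(t-s)}.$$
So $U(\cdot,t)$ is locally Lipschitz and $u(\cdot,t)$ is piecewise linear. Where the minimizing quadratic changes, the new one minus the old one passes from positive to negative. A polynomial of degree at most two can do this only with strictly negative derivative. Thus $u$ jumps down there.

*The equation.* By (1) and (10),
$$U(p)\le U(p')+A(p',p)\qquad\text{for $p'$ earlier than }p.\tag{11}$$
Given $p=(x,t)$ and $s<t$, take $Q=\{p,(0,s)\}$, so that $c$ is earlier than time $s$. Let $p'$ be the point at time $s$ on a geodesic from $c$ to $p$. For $q=q(w,T)$ as in (9),
$$A(q,p)=A(q,c)+A(c,p')+A(p',p)\ge A(q,p')+A(p',p).$$
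So (11) is an equality for this $p'$. This proves $\Phi^{s,t}U(\cdot,s)=U(\cdot,t)$.

### 5.2. The mean velocity

We show that, almost surely, $U(x,t)/x\to v$ as $x\to\pm\infty$, for all $t$. By (2),
$$U(x,t)=\tilde U(x-vt,t)+vx-v^2t/2,$$
where $\tilde U$ is the slope-zero solution for the configuration $\{(x-vt,t):(x,t)\in\omega\}$. So we may assume $v=0$.

Let $a_n=\mathbb EA((0,-n),o)$. The variable $U(0,0)-U(0,1)$ is the limit of
$$A((0,-n),(0,0))-A((0,-n),(0,1)).$$
These variables are nonnegative by (1), and their means are $a_n-a_{n+1}$. Since $a_n/n\to\alpha$, Fatou's lemma gives
$$\mathbb E|U(0,0)-U(0,1)|\le\liminf_n(a_n-a_{n+1})\le|\alpha|.$$
By covariance, $U(0,m)$ is integrable for every integer $m$. On the box $[0,1]\times[-m,m]$, (1) and (11) give
$$U(0,m+1)-\tfrac12\le U(x,t)\le U(0,-m-1)+\tfrac12.$$
So the oscillation of $U$ on this box is integrable.

In particular, $U(1,0)-U(0,0)$ is integrable. The reflection $x\mapsto1-x$ shows that its mean is zero. By Birkhoff's theorem, $U(n,0)/n\to0$ as $n\to\pm\infty$. The oscillations of $U$ on the boxes $[n,n+1]\times[-m,m]$ are identically distributed and integrable, so they are $o(|n|)$ by Borel–Cantelli. This proves the claim.

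*The event $\Omega_v$.* Consider the configurations with distinct times that satisfy (4), Lemma 2, Theorems B and A(d), and the claim just proved. They form a translation-invariant set containing a measurable set $D$ of probability one. Put
$$\Omega_v=\{\omega:\ \omega-z\in D\text{ for Lebesgue-almost every }z\}.$$
This set is measurable and invariant, and it has probability one by Fubini's theorem. Its elements have all the listed properties. Theorem A(a) is proved.

### 5.3. Attraction and uniqueness

Both follow from one deterministic lemma, in which the initial data may vary.

**Lemma 8.** *Let $\omega\in\Omega_v$ and $T_n\to\infty$. Let $g$ be a Lipschitz function such that $g(w)+w^2/2$ is minimized only at $w=v$. Suppose that functions $W_n$ satisfy, for some $\delta_n\to0$,*
$$\frac{W_n(-wT_n)}{T_n}\ge g(w)-\delta_n(1+|w|)\ \text{ for all }w,\qquad\frac{W_n(-vT_n)}{T_n}\to g(v).\tag{12}$$
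*Then, for every compact $Q$ and all large $n$, the function $\Phi^{-T_n,t}W_n(x)-U(x,t)$ is constant on $Q$.*

*Proof.* For $p=(x,t)$ we have $\Phi^{-T_n,t}W_n(x)=\inf_wf_n(w,p)$, where
$$f_n(w,p)=W_n(-wT_n)+A(q(w,T_n),p).$$
By (4) and (12), there is $C'$ such that $f_n(w,p)/T_n\ge w^2/16-C'(1+|w|)$ for all $w$, all $p\in Q$ and all large $n$.

Suppose that $p_n\in Q$ and $f_n(w_n,p_n)\le f_n(v,p_n)$ along a subsequence. By Lemma 2,
$$f_n(v,p_n)/T_n\to g(v)+\alpha+v^2/2,$$
so $(w_n)$ is bounded. By Lemma 2 and (12), each limit point $w$ satisfies $g(w)+w^2/2\le g(v)+v^2/2$. Hence $w_n\to v$.

Take $c$ and $\varepsilon$ as in (9). We have shown that, for large $n$ and all $p\in Q$, the infimum may be restricted to $|w-v|\le\varepsilon$. By (9), it then equals $A(c,p)$ plus a finite constant. So does $U(p)$. ∎

**Proof of Theorem A(c).** Let $W\in\mathcal B_v$, and put $g(w)=\min(-vw,\lambda vw)$ with $\lambda\in(0,1)$. Then
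$$g(w)+\frac{w^2}2=\frac12\min\big\{(w-v)^2-v^2,\ (w+\lambda v)^2-\lambda^2v^2\big\}$$
is minimized only at $v$. If $\lambda$ is close enough to $1$, the definition of $\mathcal B_v$ gives, for every $\delta>0$, a constant $C_\delta$ with
$$W(y)\ge g(-y)-\delta|y|-C_\delta\qquad(y\in\mathbb R).$$
It also gives $W(-vT)/T\to-v^2=g(v)$.

Since $g$ is positively homogeneous, (12) holds for $W_n=W$ and any sequence $T_n\to\infty$. Apply Lemma 8 to a compact neighbourhood of $Q$ and differentiate in $x$. As the sequence $T_n$ was arbitrary, the conclusion holds for all sufficiently negative $s$. ∎

**Proof of Theorem A(b).** Let $V_\omega\in\mathbb H(v,v)$ be skew-invariant, normalized by $V_\omega(0)=0$. Almost surely,
$$d_n(\omega):=\sup_y\frac{|V_\omega(y)-vy|}{n+|y|}\to0.$$
By stationarity, $d_n(\theta^{-n}\omega)\to0$ in probability, and hence almost surely along a deterministic subsequence. Along that subsequence, (12) holds with
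$$T_n=n,\qquad W_n=V_{\theta^{-n}\omega},\qquad g(w)=-vw,\qquad\delta_n=d_n(\theta^{-n}\omega).$$
Skew-invariance says that $\Phi^{-n,0}_\omega W_n-V_\omega$ is constant. By Lemma 8, $V_\omega-U(\cdot,0)$ is constant on every bounded interval, and therefore on $\mathbb R$. ∎

## References

[B] Y. Bakhtin, Inviscid Burgers equation with random kick forcing in noncompact setting, *Electron. J. Probab.* 21 (2016).

[BCK] Y. Bakhtin, E. Cator, K. Khanin, Space-time stationary solutions for the Burgers equation, *J. Amer. Math. Soc.* 27 (2014); arXiv:1205.6721.

[BL] Y. Bakhtin, L. Li, Thermodynamic limit for directed polymers and stationary solutions of the Burgers equation, *Comm. Pure Appl. Math.* 72 (2019).

[BLPS] I. Benjamini, R. Lyons, Y. Peres, O. Schramm, Group-invariant percolation on graphs, *Geom. Funct. Anal.* 9 (1999).

[BT] Q. Berger, N. Torri, Entropy-controlled last-passage percolation, arXiv:1805.11989.

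[DEHP] B. Dembin, D. Elboim, D. Hadas, R. Peled, Minimal surfaces in random environment, arXiv:2401.06768.

[DGR] A. Dunlap, C. Graham, L. Ryzhik, Stationary solutions to the stochastic Burgers equation on the line, *Comm. Math. Phys.* 382 (2021).

[DH] M. Damron, J. Hanson, Busemann functions and infinite geodesics in two-dimensional first-passage percolation, *Comm. Math. Phys.* 325 (2014).

[GM] O. Garet, R. Marchand, Coexistence in two-type first-passage percolation models, *Ann. Appl. Probab.* 15 (2005).

[GRS] N. Georgiou, F. Rassoul-Agha, T. Seppäläinen, Geodesics and the competition interface for the corner growth model, *Probab. Theory Related Fields* 169 (2017).

[HN] C. D. Howard, C. M. Newman, Geodesics and spanning trees for Euclidean first-passage percolation, *Ann. Probab.* 29 (2001).

[JRS] C. Janjigian, F. Rassoul-Agha, T. Seppäläinen, Strong existence and uniqueness of the tilt-indexed Busemann process in the planar corner growth model, arXiv:2507.08757.

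[K] H. Kesten, On the speed of convergence in first-passage percolation, *Ann. Appl. Probab.* 3 (1993).

[Li] L. Li, Global solutions for continuous-time Burgers equations and infinite-volume polymer measures, arXiv:2611.08355.

[LN] C. Licea, C. M. Newman, Geodesics in two-dimensional first-passage percolation, *Ann. Probab.* 24 (1996).

[LP] G. Last, M. Penrose, *Lectures on the Poisson Process*, Cambridge University Press, 2017.

[N] C. M. Newman, A surface view of first-passage percolation, *Proc. ICM (Zürich, 1994)*, Birkhäuser, 1995.

[S] T. Seppäläinen, Existence, uniqueness and coalescence of directed planar geodesics: proof via the increment-stationary growth process, arXiv:1812.02689.
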